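\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Acal}{\mathcal{A}_3}
\newcommand{\Mrom}{\mathbf{M}}
\newcommand{\fbold}{\boldsymbol{f}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\dist}{d}

\title[A short proof of the sharpened Strichartz inequality]{A short proof of the sharpened Strichartz inequality for the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Negro proved that the deficit in Foschi's sharp Strichartz inequality on $\R^{1+3}$ is comparable to the squared distance of the data from the extremizers. We give a short, self-contained proof, which yields an explicit global constant together with the optimal local one. We bound the gradient of the deficit from below, using Archimedes' theorem on the sphere, and then follow a curve of steepest descent. Neither the Penrose transform nor a profile decomposition is needed.

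\vspace{1em}

\noindent\textsc{R\'esum\'e.} Nous donnons une preuve courte et autonome de l'in\'egalit\'e de Strichartz pr\'ecis\'ee de Negro sur $\R^{1+3}$, avec une constante explicite. Elle repose sur une minoration du gradient du d\'eficit et ne demande ni transformation de Penrose ni d\'ecomposition en profils.
\end{abstract}

\maketitle

\section{Introduction}
Let $u\colon\R^{1+3}\to\R$ solve $u_{tt}=\Delta u$. Its initial data $\fbold=(f_0,f_1)=(u(0),u_t(0))$ will belong to the real Hilbert space $\dot H^{1/2}\times\dot H^{-1/2}(\R^3)$, in which
\[
 \norm{\fbold}^2=\norm{(-\Delta)^{1/4}f_0}_{L^2(\R^3)}^2+\norm{(-\Delta)^{-1/4}f_1}_{L^2(\R^3)}^2 .
\]
Strichartz~\cite{Str} showed that this norm controls $u$ in $L^4$, and Foschi~\cite{Fos} found the best constant:
\begin{equation}\label{eq:foschi}
 \norm{u}_{L^4(\R^{1+3})}\le\Acal\norm{\fbold},\qquad \Acal=\Big(\frac{3}{16\pi}\Big)^{1/4}.
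\end{equation}
Let $\Mrom$ be the set of all data, zero included, that give equality in~\eqref{eq:foschi}, and put
\[
 \dist(\fbold,\Mrom)=\inf_{\boldsymbol g\in\Mrom}\norm{\fbold-\boldsymbol g}.
\]
Foschi also proved that $\Mrom$ consists of the multiples of the images of $((1+\abs{x}^2)^{-1},0)$ under spacetime translations, dilations, Lorentz transformations and phase shifts. Our argument will not use this description.

Negro~\cite[Theorem~1.1]{Neg} established the following two-sided estimate, with an unspecified positive constant in place of $\Acal^2/12$. The purpose of this note is to prove it more simply.

\begin{thm}\label{thm:main}
For all $\fbold\in\dot H^{1/2}\times\dot H^{-1/2}(\R^3)$,
\begin{equation}\label{eq:main}
 \frac{\Acal^2}{12}\dist(\fbold,\Mrom)^2\le\Acal^2\norm{\fbold}^2-\norm{u}_{L^4(\R^{1+3})}^2\le\Acal^2\dist(\fbold,\Mrom)^2 .
\end{equation}
If $\fbold\ne0$, the factor $\frac1{12}$ can be improved to $\frac13\big(1-\frac{\dist(\fbold,\Mrom)}{2\norm{\fbold}}\big)^2$.
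\end{thm}

The proof in~\cite{Neg}, like the later one of Gon\c{c}alves and Negro~\cite{GN}, follows the two-step scheme of Bianchi and Egnell~\cite{BE}. Near $\Mrom$, the second derivative of the deficit is diagonalized with the Penrose transform, and its kernel is identified with the tangent space of $\Mrom$. Away from $\Mrom$, one argues by contradiction with the profile decomposition of Ramos~\cite{Ram}, which depends on bilinear restriction theory. We replace both steps by a single inequality for the deficit functional
\[
 \psi(\fbold):=\norm{\fbold}^4-\Acal^{-4}\norm{u}_{L^4(\R^{1+3})}^4 .
\]

\begin{thm}\label{thm:grad}
The functional $\psi$ is smooth and nonnegative, and for all $\fbold$
\[
 \norm{\nabla\psi(\fbold)}^2\ge\frac83\,\norm{\fbold}^2\,\psi(\fbold).
\]
\end{thm}

The second section shows that an inequality of this kind controls the distance from the zero set. This is the classical descent argument of \L ojasiewicz~\cite{Loj}; compare Otto and Villani~\cite{OV}. In the third section we express the $L^4$ norm through an orthogonal projection. The computation is Foschi's, put in the form that Hundertmark and Zharnitsky~\cite{HZ} used for the Schr\"odinger equation, and it reproves~\eqref{eq:foschi}.

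In the fourth section we deduce Theorem~\ref{thm:grad} from a spectral gap for functions of three points of the light cone. The operator involved is a version, for massless particles, of the one in Kac's collision model. From the literature on that model we borrow two devices: computing eigenvalues on polynomials, as in Carlen, Carvalho and Loss~\cite{CCL}, and expanding the square of a sum of projections, as in Caputo~\cite{Cap}. The fifth section assembles the proof of Theorem~\ref{thm:main}.

We close with some recent work. The principle that a spectral gap on tensor powers implies stability is used to test quantum Gaussian states by Bri\"et, Castro-Silva, Walter and Witteveen~\cite{BCWW}, who relate it to Kac's walk, and by Iyer, O'Gorman, Parekh, Thompson and Zhao~\cite{IOPTZ}; see also~\cite{Yag} for that testing problem. These papers are the closest to ours in method, and we claim no originality for the principle. Our contribution is to apply it to the wave equation, with an elementary computation of the gap on the cone. For the Schr\"odinger equation with nonnegative data, Gon\c{c}alves, Negro and Oliveira e Silva~\cite{GNO} obtained explicit stability constants by combining a local analysis with the heat flow. No result of any of these papers is assumed below.

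\section{Abstract lower bounds}
Throughout this section $H$ is a real Hilbert space.

\begin{prop}\label{prop:descent}
Let $\psi\colon H\to[0,\infty)$ be smooth, with $\psi(0)=0$, and let $M=\psi^{-1}(0)$. Suppose that, for some $c>0$,
\begin{equation}\label{eq:loj}
 \norm{\nabla\psi(g)}^2\ge4c\,\norm{g}^2\psi(g),\qquad\forall g\in H.
\end{equation}
Then, for every $f\in H$,
\[
 \psi(f)\ge c\,D^2\Big(\norm f-\frac D2\Big)^2,\qquad\text{where } D=\dist(f,M).
\]
\end{prop}

\begin{proof}
We have $D\le\norm f$, and we may assume $D>0$. The open ball $B$ of center $f$ and radius $D$ misses $M$, and in particular the origin, so $\nabla\psi\ne0$ on $B$ by~\eqref{eq:loj}. Let $\gamma$ be the maximal solution in $B$ of
\[
 \gamma'=-\frac{\nabla\psi(\gamma)}{\norm{\nabla\psi(\gamma)}},\qquad\gamma(0)=f .
\]
It exists for $0\le s<D$. Indeed, if it ended at a time $s_*<D$, then, having unit speed, it would converge to a point of $B$ as $s\uparrow s_*$, and could be continued. By~\eqref{eq:loj},
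\[
 -\frac{d}{ds}\sqrt{\psi(\gamma(s))}=\frac{\norm{\nabla\psi(\gamma(s))}}{2\sqrt{\psi(\gamma(s))}}\ge\sqrt c\,\norm{\gamma(s)}\ge\sqrt c\,(\norm f-s).
\]
Integrating over $[0,D)$ gives $\sqrt{\psi(f)}\ge\sqrt c\,(D\norm f-D^2/2)$.
\end{proof}

\section{Notation and preliminaries}
We write $\xi=(\xi^0,\vec\xi\,)$ for points of $\R^{1+3}$, and $v\cdot\xi$ for the \emph{Euclidean} scalar product. The forward light cone, its Lorentz-invariant measure and the region it encloses are
\[
 \Cone=\{\xi:\xi^0=\abs{\vec\xi\,}\},\qquad d\mu=\frac{d\vec\xi}{\abs{\vec\xi\,}},\qquad\Lambda=\{\eta:\eta^0>\abs{\vec\eta\,}\}.
\]
The spaces $L^2(\Cone^n)$ are complex and carry the measure $\mu^{\otimes n}$. Their scalar products $\langle\cdot,\cdot\rangle$ are linear in the first entry. We set $(f\otimes g)(\xi_1,\xi_2)=f(\xi_1)g(\xi_2)$.

\begin{lem}\label{lem:arch}
There are probability measures $\sigma_\eta$ on $\Cone\cap(\eta-\Cone)$, for $\eta\in\Lambda$, such that
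\begin{equation}\label{eq:coarea}
 \iint\Phi(\xi_1,\xi_2)\,d\mu(\xi_1)\,d\mu(\xi_2)=2\pi\int_\Lambda\int\Phi(\xi,\eta-\xi)\,d\sigma_\eta(\xi)\,d\eta
\end{equation}
for all nonnegative or integrable $\Phi$. For every $v\in\Cone$ and every integer $k\ge0$,
\begin{equation}\label{eq:arch}
 \int(v\cdot\xi)^k\,d\sigma_\eta(\xi)=\int\big(v\cdot(\eta-\xi)\big)^k\,d\sigma_\eta(\xi)=\frac{(v\cdot\eta)^k}{k+1}.
\end{equation}
\end{lem}

\begin{proof}
Off the null set of linearly dependent pairs, $(\xi_1,\xi_2)\mapsto\xi_1+\xi_2$ is a submersion of $\Cone^2$ onto $\Lambda$. The coarea formula gives~\eqref{eq:coarea} with the measures
\[
 d\sigma_\eta(\xi)=\frac1{2\pi}\,\delta\big(\eta^0-\abs{\vec\xi\,}-\abs{\vec\eta-\vec\xi\,}\big)\frac{d\vec\xi}{\abs{\vec\xi\,}\,\abs{\vec\eta-\vec\xi\,}},
\]
which depend continuously on $\eta$. A Lorentz boost $L$ preserves $\mu$ and $d\eta$, so it carries $\sigma_\eta$ to $\sigma_{L\eta}$. Moreover $v\cdot L\xi=Lv\cdot\xi$, and $Lv\in\Cone$. It therefore suffices to check the remaining claims for $\eta=(\tau,0)$.

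In that case, polar coordinates show that $\sigma_\eta$ is the law of $\xi=\frac\tau2(1,\omega)$, with $\omega$ uniformly distributed on $\mathbb S^2$. The point $\eta-\xi=\frac\tau2(1,-\omega)$ has the same law. By Archimedes' theorem, the component of $\omega$ along any unit vector is uniformly distributed on $[-1,1]$. Since $v^0=\abs{\vec v\,}$, it follows that $v\cdot\xi$ is uniformly distributed on $[0,\tau v^0]=[0,v\cdot\eta]$, which gives~\eqref{eq:arch}.
\end{proof}

By~\eqref{eq:coarea}, the averaging operator
\[
 P\Phi(\xi_1,\xi_2):=\int\Phi(\xi,\eta-\xi)\,d\sigma_\eta(\xi),\qquad\eta=\xi_1+\xi_2,
\]
is the orthogonal projection of $L^2(\Cone^2)$ onto the functions of $\xi_1+\xi_2$.

Next we move the initial data to the cone. Using the unitary Fourier transform on $\R^3$, we associate to $\fbold=(f_0,f_1)$ the functions
\[
 f(\xi)=\abs{\vec\xi\,}\,\hat f_0(\vec\xi\,)-i\hat f_1(\vec\xi\,),\qquad
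 U(t,x)=(2\pi)^{-3/2}\int_\Cone e^{i(t,x)\cdot\xi}f(\xi)\,d\mu(\xi).
\]
Thus $U=e^{it\sqrt{-\Delta}}\big(f_0-i(-\Delta)^{-1/2}f_1\big)$. As $f_0$ and $f_1$ are real, $u=\Re U$, and $\fbold\mapsto f$ is a real-linear isometry onto $L^2(\Cone)$, regarded as a real Hilbert space with scalar product $\Re\langle\cdot,\cdot\rangle$. From now on we identify $\fbold$ with $f$.

\begin{lem}\label{lem:proj}
For all $f\in L^2(\Cone)$ we have $\norm{u}_{L^4(\R^{1+3})}^2=\Acal^2\norm{P(f\otimes f)}$.
\end{lem}

\begin{proof}
By density we may assume that $f$ has compact support. Write $P(f\otimes f)=h(\xi_1+\xi_2)$. By~\eqref{eq:coarea},
\[
 U(t,x)^2=(2\pi)^{-2}\int_\Lambda e^{i(t,x)\cdot\eta}h(\eta)\,d\eta .
\]
Plancherel's theorem and~\eqref{eq:coarea} then give
\[
 \norm U_{L^4}^4=\int_\Lambda\abs h^2\,d\eta=\frac1{2\pi}\norm{P(f\otimes f)}^2 .
\]
Now $4u^2=U^2+2\abs U^2+\overline U{}^2$. These three $L^2$ functions have their spectra in $\overline\Lambda$, in $\Cone-\Cone\subset\{\abs{\eta^0}\le\abs{\vec\eta\,}\}$ and in $-\overline\Lambda$ respectively, so they are orthogonal. Hence $16\norm u_{L^4}^4=6\norm U_{L^4}^4=\frac3\pi\norm{P(f\otimes f)}^2$.
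\end{proof}

Consequently
\begin{equation}\label{eq:psi}
 \psi(f)=\norm f^4-\norm{P(f\otimes f)}^2=\norm{(1-P)(f\otimes f)}^2 .
\end{equation}
In particular, $\psi$ is a nonnegative continuous polynomial of degree four, and so it is smooth. It vanishes at $f(\xi)=e^{-\xi^0}$. This proves~\eqref{eq:foschi} and its sharpness, and shows that
\begin{equation}\label{eq:M}
 \Mrom=\psi^{-1}(0)=\{g\in L^2(\Cone):P(g\otimes g)=g\otimes g\}.
\end{equation}

\section{Proof of Theorem~\ref{thm:grad}}
We work on $\Cone^3$, where we write $\zeta=\xi_1+\xi_2+\xi_3$. For $i=1,2,3$, let $P_i$ be the operator $P$ acting on the two variables other than $\xi_i$. It is the orthogonal projection of $L^2(\Cone^3)$ onto the functions of $(\zeta,\xi_i)$. Permuting the variables permutes the $P_i$, so
\[
 S:=P_1+P_2+P_3
\]
is a bounded self-adjoint operator on the space $L^2_{\mathrm{sym}}(\Cone^3)$ of symmetric functions.

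\begin{lem}\label{lem:gap}
The spectrum of $S$ on $L^2_{\mathrm{sym}}(\Cone^3)$ is contained in $[0,\frac53]\cup\{3\}$.
\end{lem}

\begin{proof}
\emph{Step 1}: \emph{$S$ is triangular on polynomials.} Consider the functions
\begin{equation}\label{eq:G}
 G=a(\zeta)\sum_{i=1}^3(v\cdot\xi_i)^k,\qquad a\in C_c(\R^4),\quad v\in\Cone,\quad k=0,1,2,\ldots
\end{equation}
They have compact support in $\Cone^3$, because $\abs{\vec\xi_i}\le\zeta^0$. Let $W_k$ be the closed span of those with exponent at most $k$, and let $W_{-1}=\{0\}$. By~\eqref{eq:arch} with $\eta=\zeta-\xi_i$,
\[
 P_iG=a(\zeta)\Big[(v\cdot\xi_i)^k+\frac2{k+1}(v\cdot\zeta-v\cdot\xi_i)^k\Big].
\]
We expand the last power, absorb the factors $v\cdot\zeta$ into $a$, and sum over $i$. This gives
\[
 SG-\lambda_kG\in W_{k-1},\qquad\lambda_k:=1+\frac{2(-1)^k}{k+1}.
\]
Hence $S$ preserves every $W_k$, and $(S-\lambda_k)W_k\subset W_{k-1}$. Being self-adjoint, $S$ also preserves $W_k\cap W_{k-1}^\perp$, and so it equals $\lambda_k$ on that space. Note that $\lambda_0=3$, while $0\le\lambda_k\le\lambda_2=\frac53$ for $k\ge1$.

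\emph{Step 2}: \emph{$S$ vanishes on the rest of the space.} Let $F\in L^2_{\mathrm{sym}}(\Cone^3)$ be orthogonal to all the functions~\eqref{eq:G}. By symmetry, $F$ is orthogonal to every $a(\zeta)(v\cdot\xi_1)^k$.

The functions $(v\cdot\xi)^k$, with $v\in\Cone$ and $k\ge0$, span the restrictions to $\Cone$ of all polynomials. Indeed, a real homogeneous polynomial of degree $k$ has the form $q\cdot\xi^{\otimes k}$ with $q\in(\R^4)^{\otimes k}$. Its values on $\Cone$ do not change if $q$ is replaced by its orthogonal projection onto $\operatorname{span}\{v^{\otimes k}:v\in\Cone\}$, and $v^{\otimes k}\cdot\xi^{\otimes k}=(v\cdot\xi)^k$.

Since $\xi_1$ is bounded on the support of $a(\zeta)$, the Weierstrass theorem now shows that $F$ is orthogonal to $a(\zeta)b(\xi_1)$ for all $a,b\in C_c(\R^4)$. These products span a dense subspace of the square-integrable functions of $(\zeta,\xi_1)$. Therefore $P_1F=0$, and by symmetry $SF=0$.
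\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grad}]
Fix $f\in L^2(\Cone)$ and define
\[
 R=(1-P)(f\otimes f),\qquad T(\xi)=\int R(\xi,\xi')\overline{f(\xi')}\,d\mu(\xi').
\]
The function $R$ is symmetric and $(1-P)R=R$. Differentiating~\eqref{eq:psi}, we find
\[
 \frac{d}{d\varepsilon}\psi(f+\varepsilon g)\Big|_{\varepsilon=0}=2\Re\langle R,g\otimes f+f\otimes g\rangle=4\Re\langle T,g\rangle ,
\]
that is, $\nabla\psi(f)=4T$.

Let $F=f\otimes f\otimes f$ and $F_i=(1-P_i)F$; for instance, $F_1=f(\xi_1)R(\xi_2,\xi_3)$. Then $\langle F_i,F\rangle=\norm{F_i}^2=\norm f^2\psi(f)$. Moreover, integrating first in $\xi_1$ and $\xi_2$,
\[
 \langle F_1,F_2\rangle=\iiint f(\xi_1)R(\xi_2,\xi_3)\,\overline{f(\xi_2)R(\xi_1,\xi_3)}\,d\mu^{\otimes3}=\norm T^2,
\]
and the same holds for every pair of distinct indices.

By Lemma~\ref{lem:gap}, the spectrum of $3-S$ lies in $\{0\}\cup[\frac43,3]$, so $(3-S)^2\ge\frac43(3-S)$ on symmetric functions. We test this on $F$. Since $(3-S)F=F_1+F_2+F_3$, we obtain
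\[
 3\norm f^2\psi(f)+6\norm T^2=\norm{(3-S)F}^2\ge\frac43\langle(3-S)F,F\rangle=4\norm f^2\psi(f).
\]
Thus $\norm{\nabla\psi(f)}^2=16\norm T^2\ge\frac83\norm f^2\psi(f)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
We may assume that $f\ne0$. Let $D=\dist(f,\Mrom)$, so that $D\le\norm f$. By Lemma~\ref{lem:proj}, the middle term of~\eqref{eq:main} equals $\Acal^2\phi(f)$, where
\[
 \phi(f):=\norm f^2-\norm{P(f\otimes f)}.
\]

\begin{proof}[Proof of the lower bound]
By Theorem~\ref{thm:grad} and~\eqref{eq:M}, Proposition~\ref{prop:descent} applies with $c=\frac23$ and $M=\Mrom$. Hence
\[
 \phi(f)=\frac{\psi(f)}{\norm f^2+\norm{P(f\otimes f)}}\ge\frac{\psi(f)}{2\norm f^2}\ge\frac13\Big(1-\frac{D}{2\norm f}\Big)^2D^2\ge\frac{D^2}{12}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound]
Every element of $\Mrom$ has the form $rg$, with $r\ge0$, $g\in\Mrom$ and $\norm g=1$. By~\eqref{eq:M}, $g\otimes g$ is a unit vector in the range of $P$, so
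\[
 \norm{P(f\otimes f)}\ge\abs{\langle f\otimes f,g\otimes g\rangle}=\abs{\langle f,g\rangle}^2 .
\]
Therefore $\phi(f)\le\norm f^2-\abs{\langle f,g\rangle}^2\le\norm{f-rg}^2$. Taking the infimum gives $\phi(f)\le D^2$.
\end{proof}

\begin{rem}
As $D/\norm f\to0$, the factor in our lower bound tends to $\frac13$. This is the optimal local constant found in~\cite[Proposition~5.3]{Neg}. The best constant in the lower bound of~\eqref{eq:main} therefore lies between $\Acal^2/12$ and $\Acal^2/3$; we do not determine it.
\end{rem}

\end{document}
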